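\documentclass[a4paper,11pt]{article}
\usepackage[a4paper,hmargin=2.54cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\vl}{v_{\mathrm{lin}}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}
\numberwithin{lemma}{section}
\numberwithin{theorem}{section}

\begin{document}

\begin{center}
\Large\textbf{Sharp large time decay and asymptotics for the Novikov--Veselov equation at negative energy below the ground state}
\end{center}
\begin{center}
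Claude\\
Autonomous unpublished manuscript
\end{center}

\textbf{Abstract.} We study the Cauchy problem for the Novikov--Veselov equation at an energy $E<0$. For real data $v_0\in L^1\cap L^p$, $p>1$, of any size, such that $E$ lies below the spectrum of $-\Delta+v_0$, we prove the dispersive estimate $\|v(t)\|_\infty\le C|t|^{-3/4}\|v_0\|_1$ and find the leading term of the solution, uniformly in the plane. For Schwartz data we show that the spectral condition is equivalent to non-singularity of the scattering data and is necessary for decay. Under this condition the solution differs from a linear wave by $O(t^{-1})$, and the exact decay rate of a nonzero solution is either $t^{-3/4}$ or $t^{-1}$.

\section{Introduction}

The subject of this paper is the Novikov--Veselov equation
\begin{equation}\label{NV}
\partial_t v=4\Re\big(4\partial_z^3v+\partial_z(vw)-E\partial_zw\big),\qquad \partial_{\bar z}w=-3\partial_zv,
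\end{equation}
for a real function $v(x,t)$, $x\in\R^2$, $z=x_1+ix_2$, at a negative energy $E$. It is a two-dimensional relative of the KdV equation, integrated by the scattering transform of $-\Delta+v$ at the energy $E$ (see \cite{M,NV,GN,G}). After a rescaling we may, and always do, take $E=-1$. We call a solution \emph{regular} if $v$ and $w$ are continuous in $t$ with values in $C^3_b(\R^2)$ and tend to zero as $|x|\to\infty$.

Our assumptions on the Cauchy data $v(x,0)=v_0(x)$ are
\begin{subequations}\label{data}
\begin{align}
&\bullet\ v_0\text{ is real and belongs to }Y=L^1\cap L^p\text{ for some }p>1,\\
&\bullet\ H_0=-\Delta+v_0+1\ge\delta\text{ for some }\delta>0.\label{gap}
\end{align}
\end{subequations}

Kazeykina \cite{K} considered real Schwartz data whose scattering data are assumed to be non-singular. For the solution built by inverse scattering, the main theorem of \cite{K} is the estimate
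\begin{equation}\label{old}
|v(x,t)|\le C(v_0)\ln(3+|t|)\,(1+|t|)^{-3/4}.
\end{equation}
It is also shown there that certain small solutions have order $t^{-3/4}$ on the ray $z=-18t$. To our knowledge \eqref{old} is the best decay estimate known for this problem.

Our main result (Theorem \ref{main}) is that conditions \eqref{data} imply
\begin{equation}\label{disp}
\|v(t)\|_\infty+\|w(t)\|_\infty\le C\,|t|^{-3/4}\|v_0\|_1,\qquad t\ne0,
\end{equation}
where $C$ depends only on $p$, $\delta$ and a bound for $\|v_0\|_Y$. There is no logarithm, and no weights, derivatives or smallness are required. For data outside the Schwartz class the solution is defined by continuity, using a Lipschitz version of \eqref{disp}.

The estimate is sharp, and we find the leading term (Theorem \ref{asym}). Let $\omega_j=e^{2\pi ij/3}$, $j=0,1,2$, and let $b$ denote the scattering data of $v_0$. Then, uniformly in $z$ as $t\to+\infty$,
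\begin{equation}\label{profile}
v(z,t)=t^{-3/4}\sum_{j=0}^2b(\omega_j)\,\Phi\Big(\frac{\Re(\bar\omega_jz)+18t}{t^{1/2}},\frac{\Im(\bar\omega_jz)}{t^{1/4}}\Big)+o(t^{-3/4}),
\end{equation}
where $\Phi$ is an explicit function independent of the data. Negative times are covered by the symmetry $(x,t)\mapsto(-x,-t)$.

For Schwartz data we prove more. The solution is a linear wave up to an error $O(t^{-1})$ (Theorem \ref{scatter}). If $v_0\not\equiv0$, the order of $\|v(t)\|_\infty$ is exactly $t^{-3/4}$ or exactly $t^{-1}$, and the first case occurs whenever $v_0\ge0$ or $\int v_0\le0$ (Theorem \ref{rates}). Finally, condition \eqref{gap} is equivalent to the non-singularity assumed in \cite{K}, and it cannot be relaxed: when it fails, $\inf_xv(x,t)<-1$ for as long as a regular solution exists (Theorem \ref{iff}). We do not decide whether such solutions blow up.

We now describe the related work. Inverse scattering at negative energy was developed by Grinevich and S.\,P.~Novikov \cite{GN} and by R.\,G.~Novikov \cite{N}. That non-singular data correspond to an energy below the ground state goes back to \cite{GN}. The converse is known for small potentials, but we have not found it for large ones; exceptional points of large potentials were studied numerically in \cite{TTS}. Its analogs at zero energy are due to Nachman \cite{Na} and Music \cite{Mu}.

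For the linearization of \eqref{NV}, Kazeykina and Mu\~noz \cite{KM} proved an $L^1\to L^\infty$ bound of order $t^{-3/4+\eps}$; Lemma \ref{lin} removes the $\eps$. Local well-posedness was proved in \cite{KM} in $H^s$, $s>1/2$, and by Chapouto, Correia and Ramos \cite{CCR} for $s>-1$. At zero energy, global solutions were constructed by Music and Perry \cite{MP}, and by Nachman, Perry and Tataru \cite{NPT} for data of critical regularity with $-\Delta+v_0\ge0$. Decay at positive energy was studied in \cite{KN1}.

The proofs use the description of the stationary points from \cite{KN1,K}, Vekua's theory \cite{V}, and a ``squared eigenfunction'' formula of a kind that is classical in inverse scattering. The idea of transferring linear estimates to large solutions through the scattering transform appears, for the Davey--Stewartson II hierarchy, in \cite{P,NRT,NPT}. We need two further observations. First, the logarithm of the Fredholm determinant is superharmonic. This follows from identities of \cite{HN,KN2}, which were used in \cite{KN2} when $b=0$. Second, the linear estimate holds for amplitudes so rough that the eigenfunctions themselves are admissible. No Neumann series is therefore needed.

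\section{Inverse scattering transform at an energy below the ground state}

Let $T$ be the unit circle and $D_-=\{|\la|>1\}$. The symbols $\partial$, $\bar\partial$, $\nabla$ without a subscript act in the spectral variable $\la$. Unless otherwise indicated, integrals are taken over the plane with respect to area. Put
\[
P=\frac12\Big(\la\bar z+\frac z\la\Big)+t\Big(\la^3+\frac1{\la^3}\Big),\qquad S=P-\bar P,
\]
and write $P_0$, $S_0$ for the values at $t=0$. The function $S=S(\la,z,t)$ is imaginary, linear in $(z,t)$, zero on $T$, and invariant under $\la\mapsto-1/\bar\la$.

Faddeev's Green function is
\begin{equation}\label{green}
g(z,\la)=\frac1{4\pi^2}\int\frac{e^{i\Re(\bar\zeta z)}\,d\zeta_1d\zeta_2}{|\zeta|^2+i(\la\bar\zeta+\zeta/\la)},\qquad\zeta=\zeta_1+i\zeta_2.
\end{equation}
Rotating to $\la>0$ and integrating in $\zeta_1$ by residues, one finds
\[
e^{-P_0}g=\frac1{2\pi}K_0(|z|)-\frac{\sgn(|\la|-1)}{4\pi}\int_{1/\bar\la}^{\la}e^{-P(\zeta,z,0)}\frac{d\zeta}\zeta,
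\]
where $K_0$ is the Macdonald function and the path is a segment. Thus $e^{-P_0}g$ is real, for $\la\in T$ it is the kernel of $(1-\Delta)^{-1}$, and off $T$
\begin{equation}\label{dg}
\bar\partial g=-\frac{\sgn(|\la|-1)}{4\pi\bar\la}\,e^{S_0}.
\end{equation}

Let $v_0$ be a real Schwartz function. Write $v_0=v_1v_2$ with $v_1=|v_0|^{1/2}=|v_2|$, and set
\[
B(\la)f=v_1\,g*(v_2f),\qquad \D(\la)=\det{}_2(I+B(\la)),\qquad \E=\{\la:\D(\la)=0\}.
\]
The scattering data are called \emph{non-singular} if $\E=\emptyset$. For $\la\notin\E$ the equation $\mu=1-g*(v_0\mu)$ has a unique bounded solution, and $\psi=e^{-P_0}\mu$ satisfies $H_0\psi=0$. We define
\begin{equation}\label{ab}
a=\frac1{4\pi^2}\int v_0\mu,\qquad b=\frac1{4\pi^2}\int e^{-S_0}v_0\mu,\qquad r=\frac{\pi\sgn(|\la|-1)}{\bar\la}\,b,
\end{equation}
the integrals being in $z$, and $a_\infty=(4\pi^2)^{-1}\int v_0$. By \eqref{dg} the operator $\bar\partial B$ has rank one. Since $e^{-P_0}g$ is real, $(I+g*v_0)^{-1}e^{S_0}=e^{S_0}\bar\mu$. These two facts give the known identities (see \cite{HN,KN2})
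\begin{equation}\label{dbar}
\bar\partial\mu=re^{S_0}\bar\mu,\qquad\bar\partial a=r\bar b,\qquad
\bar\partial\ln|\D|=\frac{\pi\sgn(|\la|-1)}{\bar\la}(a_\infty-\bar a)
\end{equation}
off $T\cup\E$. (The sign of $r$, which is dictated by \eqref{dg}, is opposite to the one printed in \cite{K,KN2}.) Applying $\partial$ to the last identity, we obtain
\begin{equation}\label{super}
\partial\bar\partial\ln|\D|=-|r|^2.
\end{equation}

Let $\Ca$ and $\bar\Ca$ be the convolutions with $1/(\pi\la)$ and $1/(\pi\bar\la)$. We quote the following facts from \cite{GN,N,G}, in the form collected in \cite[Section 2]{KN2} and \cite[Sections 1, 2]{K}.

\begin{theorem}\label{known}
Let $v_0$ be a real Schwartz function.

(i) The function $\D$ is real and continuous, $\D(1/\bar\la)=\D(\la)$, and $\D\to1$ as $\la\to\infty$. Off $\E$ the functions $\mu,a,b$ are continuous, $\mu\to1$ as $z\to\infty$, and
\begin{equation}\label{sym}
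b(-1/\bar\la)=b(\la)=\overline{b(1/\bar\la)}.
\end{equation}

(ii) If $\E=\emptyset$, then $b$ is smooth on $\bar D_-$ and decreases rapidly with all derivatives. The equation
\begin{equation}\label{mu}
\mu=1+\Ca(q\bar\mu),\qquad q=re^{S},
\end{equation}
has a unique bounded solution $\mu(z,\la,t)$, which at $t=0$ is the function $\mu$ above. The formulas
\begin{equation}\label{rec}
v=-2\partial_z\mu_{-1},\qquad\mu_{-1}=\frac1\pi\int q\bar\mu,
\end{equation}
define a smooth global solution of \eqref{NV} with data $v_0$, for which $v$ and the accompanying function $w$ vanish at spatial infinity.
\end{theorem}

We call this the \emph{inverse scattering solution}. By \eqref{sym}, $b$ is real and even on $T$.

Lowering $p$ if necessary, we assume from now on that $1<p<3/2$. We fix $m$ with
\[
2<m<3,\qquad 1/2-1/m<1/p',
\]
and introduce the spaces of functions of $\la$
\[
Z=L^m\cap L^{m'},\qquad X=\{F:\ \|F\|_X=\|F\|_\infty+\|\nabla F\|_m<\infty\}.
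\]
The space $X(D_-)$ is defined in the same way. Both $X$ and $X(D_-)$ are algebras. By the H\"older and Calder\'on--Zygmund inequalities, $\Ca$ maps $Z$ boundedly into $X$, and $\Ca f$ vanishes at infinity. The next lemma is standard (see \cite{V,Na}).

\begin{lemma}\label{vekua}
For $q\in Z$ and $f\in X$ the equation $u=f+\Ca(q\bar u)$ has a unique bounded solution, and $\|u\|_X\le C(\|q\|_Z)\|f\|_X$. For $f=1$ the solution has no zeros, and the map $q\mapsto u\in X$ is Lipschitz on bounded subsets of $Z$.
\end{lemma}

\begin{proof}
The function $U=u-f$ satisfies $\bar\partial U=cU+q\bar f$ with $|c|\le|q|$. By Liouville's theorem $U=e^{\Ca c}\,\Ca(e^{-\Ca c}q\bar f)$. This bounds $u$ in $L^\infty$, and then the equation bounds it in $X$. Existence follows from the Fredholm alternative. For $f=1$ the same argument gives $u=e^{\Ca c}$ with some $|c|\le|q|$. Finally, the difference $u-\tilde u$ solves the equation with $f=\Ca((q-\tilde q)\bar{\tilde u})$.
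\end{proof}

Differentiating \eqref{mu}, we see from this lemma that all derivatives of $\mu$ in $z,t$ are bounded in $X$. The function $\bar w-6\partial_{\bar z}\mu_{-1}$ is bounded and antiholomorphic in $z$. Its averages over large disks tend to zero, because $\mu_{-1}$ is bounded. Hence
\begin{equation}\label{w}
\bar w=6\partial_{\bar z}\mu_{-1},
\end{equation}
and the inverse scattering solution is regular.

Let $\mathcal A(N,\delta)$ be the set of real Schwartz functions $v_0$ with $\|v_0\|_Y\le N$ and $H_0\ge\delta>0$. A tilde marks the objects associated with a second potential $\tilde v_0$.

\begin{lemma}\label{direct}
Let $v_0,\tilde v_0\in\mathcal A(N,\delta)$. Then $\E=\emptyset$. If $s<3$ and $|1/s-1/2|<1/p'$, then
\begin{equation}\label{lipr}
\|b-\tilde b\|_\infty+\|r-\tilde r\|_s\le C(p,s,N,\delta)\,\|v_0-\tilde v_0\|_Y.
\end{equation}
Moreover, $b<a_\infty$ everywhere on $T$ unless $v_0\equiv0$.
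\end{lemma}

The proof is in Section \ref{proofs}. Since $\tilde v_0=0$ is allowed, \eqref{lipr} bounds $\|r\|_Z$ in terms of $p,N,\delta$.

\section{Estimates for the linearized equation}

The linearization of \eqref{NV} is solved by the Fourier multiplier $U(t)$ with symbol $e^{it\Omega(\xi)}$, where
\[
\Omega(\xi)=-2\big(1+3|\xi|^{-2}\big)\Re\xi^3,\qquad\xi=\xi_1+i\xi_2.
\]
The substitution $\xi=-i(\la-1/\bar\la)$ maps $D_-$ onto $\C\setminus0$ with Jacobian $1-|\la|^{-4}$, and it gives $S=i(\xi\cdot x+t\Omega(\xi))$. Put $\rho=\big|1-|\la|^{-2}\big|$. Replacing $\mu$ by $1$ in \eqref{rec} and using \eqref{sym}, we obtain the linear wave
\begin{equation}\label{vlin}
\vl=\int\rho\,be^S=\int_{D_-}\rho\,(1+|\la|^{-2})\,be^S=\int b(\la(\xi))\,e^{i(\xi\cdot x+t\Omega(\xi))}d\xi .
\end{equation}

Let $t>0$. The stationary points of $S$ are the zeros of
\[
P'=\frac{3t}{\la^4}\Big(\la^6+\frac{\bar z}{6t}\la^4-\frac z{6t}\la^2-1\Big)=\frac{3t}{\la^4}\prod_{j=1}^3(\la^2-\la_j^2).
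\]
The set of zeros is symmetric with respect to $T$. Hence at least one $\la_j$ lies on $T$ and at most one lies in $D_-$. Also $\prod\la_j^2=1$ and $\sum\la_j^2=-\bar z/(6t)$. The three pairs $\pm\la_j$ therefore merge only when $z/t$ is one of the \emph{cusps} $-18\omega_j$, and they merge at points of $\Gamma=\{\la:\la^6=1\}$.

Let $d=d_1\le d_2\le d_3$ be the distances from $\la$ to the three pairs, in increasing order, and let $\sigma=\min(1,\dist(\la,\Gamma))$. We shall use the inequalities
\begin{gather}
|P'|\ge3t\,d_1d_2d_3/|\la|,\qquad|P''/P'|\le4/|\la|+6/d,\qquad d\le1+|\la|\qquad(\la\ne0),\label{g1}\\
|P'|\ge t\,d\,|\la|\qquad(|\la|\ge2),\label{g2}\\
\rho\le2d_2,\qquad\sigma\le Cd_3\qquad(1\le|\la|\le2).\label{g3}
\end{gather}
Indeed, $|\la^2-\la_j^2|\ge|\la|\min_\pm|\la\pm\la_j|$, which gives the first inequality in \eqref{g1}; the other two are immediate. Two of the pairs lie in the closed unit disk, which gives \eqref{g2} and $d_2\ge|\la|-1$. Finally, if $|\la|\le2$ and $d_3\le1$, then $|\la^6-1|=|\la^6-\prod\la_j^2|\le Cd_3$.

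\begin{lemma}\label{lin}
If $F\in X(D_-)$ has bounded support, then for all $z$ and all $t\ne0$
\[
\Big|\int_{D_-}\rho Fe^S\Big|\le C(m)\,|t|^{-3/4}\|F\|_{X(D_-)}.
\]
\end{lemma}

In particular, $\|U(t)\|_{L^1\to L^\infty}\le C|t|^{-3/4}$. The decay is faster for smoother amplitudes that vanish on $\Gamma$.

\begin{lemma}\label{lin2}
Let $f\in C^2(\bar D_-\setminus\Gamma)$ satisfy $|\nabla^jf|\le\sigma^{1-j}|\la|^{-3}$ for $j=0,1,2$. Then for all $z$ and all $t\ge1$
\[
\Big|\int_{D_-}\rho fe^S\Big|\le C\,t^{-1}.
\]
\end{lemma}

Both lemmas are proved in Section \ref{proofs}.

\section{Estimates for the nonlinear equation}

Let $v_0\in\mathcal A(N,\delta)$. Let $\nu_\pm$ be the bounded solutions of $\nu_\pm=1\mp\Ca(\bar q\bar\nu_\pm)$, and put $\nu_1=(\nu_++\nu_-)/2$, $\nu_2=(\bar\nu_+-\bar\nu_-)/2$. Then
\begin{equation}\label{nu}
\nu_1=1-\Ca(\bar q\nu_2),\qquad\nu_2=-\bar\Ca(q\nu_1).
\end{equation}
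Since $|q|=|r|$, Lemmas \ref{vekua} and \ref{direct} give, uniformly in $z$ and $t$,
\begin{equation}\label{X}
\|\mu\|_X+\|\nu_j\|_X\le C,\qquad\|\mu-\tilde\mu\|_X+\|\nu_j-\tilde\nu_j\|_X\le C\|v_0-\tilde v_0\|_Y,
\end{equation}
with $C=C(p,N,\delta)$. Put $\alpha=\partial_zS=\frac12(1/\la-\bar\la)$.

\begin{lemma}\label{rep}
The inverse scattering solution is given by
\begin{equation}\label{sq}
v=-\frac2\pi\int\alpha\,(q\bar\mu\nu_1-\bar q\mu\nu_2)=\int\rho\Big(be^S\bar\mu\nu_1-\frac{\bar\la}\la\,\bar be^{-S}\mu\nu_2\Big).
\end{equation}
The function $\bar w$ is given by the same integrals with the extra factor $3\la/\bar\la$.
\end{lemma}

\begin{proof}
Let $f_1=\partial_z(q\bar\mu)=q\,\partial_z\bar\mu+\alpha q\bar\mu$ and $f_2=\partial_z(\bar q\mu)=\bar q\,\partial_z\mu-\alpha\bar q\mu$. By \eqref{mu}, $\partial_z\mu=\Ca f_1$ and $\partial_z\bar\mu=\bar\Ca f_2$. The kernels of $\Ca$ and $\bar\Ca$ are odd, so \eqref{nu} yields
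\[
\int f_1\nu_1=\int f_1+\int\bar q\nu_2\,\partial_z\mu,\qquad\int f_2\nu_2=\int q\nu_1\,\partial_z\bar\mu.
\]
When these identities are added, the terms containing $\partial_z\mu$ and $\partial_z\bar\mu$ cancel. We are left with $\int f_1=\int\alpha(q\bar\mu\nu_1-\bar q\mu\nu_2)$. Now use \eqref{rec} and \eqref{ab}. For $w$, use \eqref{w} and repeat the computation with $\partial_{\bar z}S=-\alpha\la/\bar\la$ in place of $\alpha$.
\end{proof}

\begin{lemma}\label{key}
For $F\in X$, $k\in\{-1,0,1\}$ and $t\ne0$,
\[
\Big|\int\rho\,(\la/\bar\la)^k\,be^SF\Big|\le C(p,N,\delta)\,|t|^{-3/4}\|v_0\|_1\|F\|_X .
\]
The same holds with $b-\tilde b$ in place of $b$ and $\|v_0-\tilde v_0\|_Y$ in place of $\|v_0\|_1$.
\end{lemma}

\begin{proof}
The functions $b$, $S$ and $\la/\bar\la$ are invariant under $\la\mapsto-1/\bar\la$. So the integral equals $\int_{D_-}\rho\,be^SF_1$, where
\[
F_1(\la)=(\la/\bar\la)^k\big(F(\la)+|\la|^{-2}F(-1/\bar\la)\big).
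\]
Since $m>2$, we have $\|F_1\|_{X(D_-)}\le C\|F\|_X$. Smooth cutoffs to $|\la|\le R$ are bounded in $X$ as $R\to\infty$, so by dominated convergence we may assume that $F_1$ has bounded support. Inserting the definition of $b$, we get
\[
\int_{D_-}\rho\,be^SF_1=\frac1{4\pi^2}\int v_0(y)\Big(\int_{D_-}\rho\,\mu(y,\la,0)\,F_1(\la)\,e^{S(\la,z-y,t)}\Big)dy.
\]
By \eqref{X} and Lemma \ref{lin}, the inner integral is at most $C|t|^{-3/4}\|F\|_X$, uniformly in $y$. For the difference, write $v_0\mu-\tilde v_0\tilde\mu=(v_0-\tilde v_0)\mu+\tilde v_0(\mu-\tilde\mu)$ and use both parts of \eqref{X}.
\end{proof}

\begin{theorem}\label{main}
(i) Let $v_0,\tilde v_0\in\mathcal A(N,\delta)$. Then the inverse scattering solutions exist for all time, and for $t\ne0$
\begin{align*}
\|v(t)\|_\infty+\|w(t)\|_\infty&\le C|t|^{-3/4}\|v_0\|_1,\\
\|v(t)-\tilde v(t)\|_\infty+\|w(t)-\tilde w(t)\|_\infty&\le C|t|^{-3/4}\|v_0-\tilde v_0\|_Y,
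\end{align*}
where $C=C(p,N,\delta)$.

(ii) The maps $v_0\mapsto(v,w)$ and $v_0\mapsto b$ extend uniquely by continuity to all data satisfying \eqref{data}. For $t\ne0$ the extended pair $(v,w)$ is continuous, solves \eqref{NV} in the sense of distributions, and satisfies the estimates in (i). If $p>4/3$, then $v(t)\to v_0$ in $\mathcal S'$ as $t\to0$.
\end{theorem}

\begin{proof}
(i) Existence follows from Lemma \ref{direct} and Theorem \ref{known}. By \eqref{X}, the products $\bar\mu\nu_1$ and $\mu\nu_2$ are bounded in $X$ and depend on $v_0$ in a Lipschitz way. Apply Lemma \ref{key} and its complex conjugate to the formulas of Lemma \ref{rep}.

(ii) The bottom of the spectrum of $H_0$, defined as a form sum, is continuous in $v_0\in L^p$. Hence data satisfying \eqref{data} with $\|v_0\|_Y\le N$ are limits in $Y$ of elements of $\mathcal A(2N,\delta/2)$. By (i), the corresponding solutions converge uniformly on $|t|\ge t_0$ for every $t_0>0$. By \eqref{lipr}, their scattering data converge uniformly. This proves everything except the last claim.

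If $p>4/3$, then \eqref{lipr} holds with $s=4/3$. For Schwartz data
\[
v=\vl-\frac2\pi\,\partial_z\int q\,\bar\Ca(\bar q\mu).
\]
Since $\bar\Ca:L^{4/3}\to L^4$ is bounded, the last integral is a Lipschitz function of $v_0$, uniformly in $z$ and $t$. Together with the Fourier representation in \eqref{vlin}, this shows that the approximating solutions converge in $\mathcal S'$ uniformly in $t\in\R$. The claim follows.
\end{proof}

We next compare $v$ with $\vl$. In the rest of this section $v_0\in\mathcal A(N,\delta)$ is fixed, constants may depend on it, and $t\ge1$. We treat two cases together, with $\eps=t^{-1/n}$:
\begin{itemize}
\item $n=4$, and $z$ is arbitrary;
\item $n=3$, and $z/t$ lies in a fixed closed set $\mathcal K$ that contains no cusp.
\end{itemize}

\begin{lemma}\label{small}
In both cases $\|\Ca(qF)\|_\infty+\|\Ca(\bar qF)\|_\infty\le C\eps\|F\|_X$ for $F\in X$, and the quadratic term
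\[
Q=\int\alpha\,\big(q\,\bar\Ca\bar q+\bar q\,\bar\Ca q\big)
\]
satisfies $|Q|\le C\eps^4$.
\end{lemma}

The proof is in Section \ref{proofs}.

\begin{theorem}\label{scatter}
For Schwartz data satisfying \eqref{data} and $t\ge1$,
\[
\|v(t)-\vl(t)\|_\infty\le Ct^{-1},\qquad\sup_{z\in t\mathcal K}|v(z,t)-\vl(z,t)|\le C(\mathcal K)\,t^{-13/12}.
\]
\end{theorem}

\begin{proof}
By Lemma \ref{small} and the equations for $\mu$ and $\nu_\pm$, the functions $\mu-1$, $\nu_1-1$ and $\nu_2$ are $O(\eps)$ in $L^\infty$. Substitute this in the right-hand sides of \eqref{mu} and \eqref{nu}, and recall that $\Ca:Z\to X$ is bounded. With errors measured in $X$, we find
\[
\bar\mu=1+\bar\Ca\bar q+O(\eps),\qquad\nu_1=1+O(\eps),\qquad\nu_2=-\bar\Ca q+O(\eps).
\]
The Leibniz rule and \eqref{X} also give $\|(\mu-1)\nu_2\|_X\le C\eps$. Therefore $\bar\mu\nu_1=1+\bar\Ca\bar q+O(\eps)$ and $\mu\nu_2=-\bar\Ca q+O(\eps)$ in $X$. By \eqref{sq} and Lemma \ref{key},
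\[
v=\vl-\frac2\pi Q+O(\eps t^{-3/4})=\vl+O(\eps^4+\eps t^{-3/4}).
\]
It remains to take $n=4$ and $n=3$.
\end{proof}

\section{Asymptotics and optimality}

\subsection{The linearized equation}

Define a tempered distribution on $\R^2$ by
\[
\Phi(y)=\int_{\R^2}\exp i\Big(y\cdot\kappa+6\kappa_1\kappa_2^2-24\frac{\kappa_1^3}{\kappa_2^2}\Big)\,d\kappa .
\]
It is real and nonzero, since it is the Fourier transform of $e^{i\varphi}$ with $\varphi$ real and odd.

\begin{lemma}\label{prof}
The distribution $\Phi$ is a continuous function that vanishes at infinity. For Schwartz data satisfying \eqref{data}, formula \eqref{profile} holds with $\vl$ in place of $v$.
\end{lemma}

\begin{proof}
Let $\eps=t^{-1/4}$, and fix $\chi\in C_0^\infty(\R)$ equal to $1$ near $0$. For $\omega\in\Gamma$, $M\ge1$ and small $M\eps$, put
\[
\chi_{M,\omega}(\la)=\chi\big(|\ln(\la/\omega)|^2/(M\eps)^2\big).
\]
The amplitude $f=(1+|\la|^{-2})\,b\,(1-\sum_\omega\chi_{M,\omega})$ is supported where $\sigma\ge cM\eps$, and $|\nabla^jf|\le C\sigma^{-j}|\la|^{-3}$. By Lemma \ref{lin2}, its contribution to \eqref{vlin} is at most $C/(M\eps t)=Ct^{-3/4}/M$.

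Consider the contribution of $\chi_{M,1}+\chi_{M,-1}$, written in the variable $\xi$. Set $\xi=(\eps^2\kappa_1,\eps\kappa_2)$ and $y=(\eps^2(x_1+18t),\eps x_2)$. Then $d\xi=t^{-3/4}d\kappa$, and
\[
\xi\cdot x+t\Omega(\xi)=y\cdot\kappa+6\kappa_1\kappa_2^2-2\eps^2\kappa_1^3-\frac{24\kappa_1^3}{\kappa_2^2+\eps^2\kappa_1^2}.
\]
If $\la=\pm e^{\eps(\eta_1+i\eta_2)}$ with $\eta_1>0$, then
\[
\kappa=\pm2\sinh(\eps\eta_1)\big(\eps^{-2}\sin\eps\eta_2,\,-\eps^{-1}\cos\eps\eta_2\big).
\]
So for fixed $M$ the cutoff is supported in a fixed bounded set of $\kappa$. As $\eps\to0$, it converges for $\kappa_2\ne0$ to $\chi\big((\kappa_2^2/4+\kappa_1^2/\kappa_2^2)/M^2\big)$, and on its support $b\to b(\pm1)=b(1)$. Let $\Phi_M$ be the integral defining $\Phi$ with this limiting cutoff inserted. Apart from the factor $e^{iy\cdot\kappa}$, the integrands converge in $L^1$. The contribution under study is therefore
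\[
t^{-3/4}\big(b(1)\Phi_M(y)+o(1)\big),\qquad\text{uniformly in }y.
\]
The other two pairs of points of $\Gamma$ are treated by means of the identity $S(\omega_j\la,\omega_jz,t)=S(\la,z,t)$.

Now let $M'>M$, and apply the last two paragraphs and Lemma \ref{lin2} to the amplitude $(1+|\la|^{-2})\sum_\pm(\chi_{M',\pm1}-\chi_{M,\pm1})$. Letting $t\to\infty$ gives $\|\Phi_{M'}-\Phi_M\|_\infty\le C/M$. Each $\Phi_M$ is continuous and vanishes at infinity, and $\Phi_M\to\Phi$ in $\mathcal S'$. Hence $\Phi_M\to\Phi$ uniformly, which proves the first claim. The second follows by letting $t\to\infty$ and then $M\to\infty$.
\end{proof}

\subsection{The nonlinear equation}

Put $\beta=\max_j|b(\omega_j)|$.

\begin{theorem}\label{asym}
For all data satisfying \eqref{data}, formula \eqref{profile} holds uniformly in $z$, and
\[
\lim_{t\to+\infty}t^{3/4}\|v(t)\|_\infty=\beta\,\|\Phi\|_\infty .
\]
\end{theorem}

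\begin{proof}
For Schwartz data, \eqref{profile} follows from Theorem \ref{scatter} and Lemma \ref{prof}. The Lipschitz estimates of Theorem \ref{main} and \eqref{lipr} extend it to general data. For each $z$, at least two of the three arguments of $\Phi$ in \eqref{profile} have modulus at least $ct^{1/2}$. Since $\Phi$ vanishes at infinity, the limit follows.
\end{proof}

\begin{theorem}\label{rates}
Let $v_0\not\equiv0$ be a Schwartz function satisfying \eqref{data}.

(i) If $v_0\ge0$, then $b>0$ on $T$. If $\int v_0\le0$, then $b<0$ on $T$. In both cases $\beta>0$.

(ii) If $\beta=0$, then $c\,t^{-1}\le\|v(t)\|_\infty\le Ct^{-1}$ for large $t$, with $c>0$.
\end{theorem}

\begin{proof}
(i) For $\la\in T$ the function $\mu(\cdot,\la,0)$ is real, has no zeros by Lemma \ref{vekua}, and tends to $1$ at infinity. So it is positive, and the first claim follows from \eqref{ab}. The second is contained in Lemma \ref{direct}.

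(ii) Here $b$ vanishes on $\Gamma$, so the upper bound follows from Lemma \ref{lin2} and Theorem \ref{scatter}.

For the lower bound, note that $b\not\equiv0$ by \eqref{rec}. Choose $\varphi$ with $\hat\varphi\in C_0^\infty(\R^2\setminus0)$ such that the time-independent scalar product $\langle\vl(t),U(t)\varphi\rangle$ is nonzero. When $z/t$ is a cusp, $S$ has no stationary point in $D_-$. Hence the set $-\nabla_\xi\Omega(\operatorname{supp}\hat\varphi)$ has a compact neighborhood $\mathcal K$ that contains no cusp. By non-stationary phase, the $L^2$ norm of $U(t)\varphi$ outside $t\mathcal K$ tends to zero. Its $L^1$ norm on $t\mathcal K$ is at most $Ct$, by the Cauchy--Schwarz inequality. As $\|\vl(t)\|_2$ is constant, we obtain $\sup_{t\mathcal K}|\vl|\ge c/t$ for large $t$. Now use the second estimate of Theorem \ref{scatter}.
\end{proof}

Case (ii) does occur. Join a positive radial potential to a negative one by a path of radial Schwartz functions with $0<\|v_0\|_\infty<1$. Along the path $b$ is constant on $T$, and by (i) this constant changes sign.

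Part (i) exhibits a nonlinear effect. If $\int v_0=0$, then $U(t)v_0=O(t^{-1})$ by Lemma \ref{lin2}, whereas the nonlinear solution has exact order $t^{-3/4}$.

\subsection{The spectral condition}

\begin{theorem}\label{iff}
For a real Schwartz function $v_0$ the following are equivalent:
\begin{itemize}
\item[(a)] $H_0\ge\delta$ for some $\delta>0$;
\item[(b)] $\E=\emptyset$;
\item[(c)] there is a regular solution on $t\ge0$ with data $v_0$ such that $\|v(t)\|_\infty\to0$ as $t\to\infty$.
\end{itemize}
If they fail, every regular solution with data $v_0$ satisfies $\inf_xv(x,t)<-1$ throughout its interval of existence.
\end{theorem}

\begin{proof}
By Lemma \ref{direct} and Theorem \ref{main}, (a) implies (b) and (c).

Assume (b). As in the proof of Theorem \ref{rates}, $e^{-P_0}\mu$ at $\la=1$ is a positive solution of $H_0\psi=0$. Hence $H_0\ge0$. Since $\D(1)\ne0$, zero is not an eigenvalue of $H_0$. The essential spectrum is $[1,\infty)$, so (a) holds.

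It remains to prove the last assertion when (a) fails; this also shows that (c) implies (a). Let $e(t)$ be the bottom of the spectrum of $-\Delta+v(t)+1$. By \eqref{NV}, $v$ is $C^1$ in $t$ with values in $L^\infty$. As long as $e<1$, it is a simple isolated eigenvalue with a real normalized eigenfunction $\phi\in H^4$, and $e'=\int\phi^2\partial_tv$. Put $V=v+1-e$. Then $V\phi=4\partial_z\partial_{\bar z}\phi$, and
\[
\partial_tv=4\Re\big(4\partial_z^3V+\partial_z(Vw)+e\,\partial_zw\big).
\]
Integration by parts gives
\begin{align*}
\int\phi^2\partial_z(Vw)&=-4\int w\,\partial_{\bar z}(\partial_z\phi)^2=-12\int\partial_zV\,(\partial_z\phi)^2,\\
4\int\phi^2\partial_z^3V&=8\int\partial_zV\,\big((\partial_z\phi)^2+\phi\,\partial_z^2\phi\big).
\end{align*}
The sum of these two expressions is
\[
4\int\partial_zV\big(2\phi\,\partial_z^2\phi-(\partial_z\phi)^2\big)=-8\int V\phi\,\partial_z^3\phi=16\int\partial_{\bar z}(\partial_z^2\phi)^2=0.
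\]
Therefore $e'=4e\,\Re\int\phi^2\partial_zw$. Since $\partial_zw$ is locally bounded in time, $e(0)\le0$ implies $e(t)\le0$ for all $t$. Then $\int(v+1)\phi^2=e-\|\nabla_x\phi\|_2^2<0$, so that $\inf v<-1$.
\end{proof}

\section{Proofs of Lemmas \ref{direct}, \ref{lin}, \ref{lin2} and \ref{small}}\label{proofs}

\begin{proof}[Proof of Lemma \ref{direct}]
By the symmetries in Theorem \ref{known}(i), it suffices to study $|\la|\ge1$.

\emph{Step 1: the Green function.} We claim that
\begin{equation}\label{gn}
\|g(\cdot,\la)\|_l\le C_l|\la|^{-2/l},\qquad3<l<\infty.
\end{equation}
By rotation, let $\la\ge1$, and put $c=(\la+1/\la)/2$ and $\theta=(\la-1/\la)/(2c)\in[0,1)$. The substitution $\zeta=c(k_1+i(k_2-\theta))$ turns the denominator in \eqref{green} into $c^2\Pi(k)$, where $\Pi=|k|^2-\theta^2+2ik_1$.

For $|k|\ge2$ we have $|\Pi|\ge|k|^2/2$. For $|k|\le2$ we have $C|\Pi|\ge|k_1|+|k_2^2-\theta^2|$, so the integral of $|\Pi|^{-l'}$ in $k_1$ is at most $C\big||k_2|-\theta\big|^{2-2l'}$. Since $1<l'<3/2$, the function $1/\Pi$ is bounded in $L^{l'}$ uniformly in $\theta$. The Hausdorff--Young inequality gives \eqref{gn}.

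By Young's inequality, the Hilbert--Schmidt norm of $B$ satisfies $\|B(\la)\|_{HS}\le\|g\|_{p'}\|v_0\|_p\le C$.

\emph{Step 2: the determinant on $T$.} For $0\le\tau\le1$, let $\D_\tau=\det_2(I+\tau B)$ be the determinant of the potential $\tau v_0$. Let $\gamma_j$ be the eigenvalues of the self-adjoint operator $(1-\Delta)^{-1/2}v_0(1-\Delta)^{-1/2}$. For $\la\in T$ the factors $e^{P_0}$ cancel in the traces, so $\Tr B^k=\sum\gamma_j^k$ for $k\ge2$. Hence
\[
\D_\tau|_T=\prod_j(1+\tau\gamma_j)e^{-\tau\gamma_j},\qquad\sum\gamma_j^2\le\|B\|_{HS}^2\le C.
\]
The Gagliardo--Nirenberg inequality gives $H_0\ge\frac12(1-\Delta)-C$. Combined with $H_0\ge\delta$, this yields $H_0\ge\delta_1(1-\Delta)$, where $0<\delta_1<1$ depends only on $p,N,\delta$. Thus $\gamma_j\ge\delta_1-1$. For $\gamma\ge\delta_1-1$ we have $0\ge\ln(1+\gamma)-\gamma\ge-\gamma^2/(2\delta_1)$. It follows that
\[
c_0\le\D_\tau|_T\le1,\qquad c_0=c_0(p,N,\delta)>0.
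\]

\emph{Step 3: the minimum principle.} Let $\iota(\tau)=\inf_\la\D_\tau(\la)$. Since $\|B\|_{HS}\le C$, the function $\iota$ is continuous, and $\iota(0)=1$. Suppose that $\iota(\tau)>0$. By \eqref{super}, $\ln\D_\tau$ is superharmonic in $D_-$. It is continuous up to $T$ and tends to $0$ at infinity, so $\iota(\tau)=\D_\tau|_T\ge c_0$. Thus $\iota$ takes no value in $(0,c_0)$. By continuity,
\[
\D(\la)\ge\D|_T\ge c_0\quad\text{for all }\la,
\]
and in particular $\E=\emptyset$.

If $v_0\not\equiv0$, then $r\not\equiv0$ by \eqref{rec}, so $\ln\D$ is not constant. By \eqref{dbar} it is $C^1$ on $\bar D_-$. It attains its minimum at every point of $T$, so by Hopf's lemma its radial derivative there is positive. By \eqref{dbar} this derivative equals $2\pi(a_\infty-\bar a)$, and $\bar a=b$ on $T$. This proves the last claim of the lemma.

\emph{Step 4: the estimates.} Carleman's inequality \cite[XI.6]{DS} states that
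\[
|\det{}_2(I+B)|\;\|(I+B)^{-1}\|\le\exp\big(\tfrac12+\tfrac12\|B\|_{HS}^2\big).
\]
Hence $(I+B)^{-1}$ is bounded on $L^2$ uniformly in $\la$. We have
\[
(I+g*v_0)^{-1}f=f-g*\big(v_2(I+B)^{-1}(v_1f)\big),\qquad\|g*(v_2h)\|_\infty\le\|g\|_{2p'}\|v_0\|_p^{1/2}\|h\|_2.
\]
So $(I+g*v_0)^{-1}$ is uniformly bounded on $L^\infty$. In particular $|\mu|\le C$, and likewise $|\tilde\mu|\le C$. Since $(I+g*v_0)(\mu-\tilde\mu)=-g*((v_0-\tilde v_0)\tilde\mu)$, estimate \eqref{gn} gives
\[
|\mu-1|\le C|\la|^{-2/p'},\qquad|\mu-\tilde\mu|\le C|\la|^{-2/p'}\|v_0-\tilde v_0\|_p.
\]
By \eqref{ab}, $b-\tilde b$ is a constant multiple of the Fourier transform of $v_0-\tilde v_0$ at $\xi(\la)$, plus an error $O(|\la|^{-2/p'}\|v_0-\tilde v_0\|_Y)$. By the Hausdorff--Young inequality,
\[
\|b-\tilde b\|_{L^l(D_-)}\le C\|v_0-\tilde v_0\|_Y,\qquad p'<l\le\infty.
\]
Finally, \eqref{sym} gives
\[
\|r-\tilde r\|_s^s=\pi^s\int_{D_-}|b-\tilde b|^s\big(|\la|^{-s}+|\la|^{s-4}\big).
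\]
Choose $l>p'$ with $|1/s-1/2|<1/l$. Then $l>s$, and both $|\la|^{-s}$ and $|\la|^{s-4}$ belong to $L^{(l/s)'}(D_-)$. H\"older's inequality completes the proof of \eqref{lipr}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lin}]
By complex conjugation we may take $t>0$. Put
\[
\Lambda=t^{1/4},\qquad W=\Lambda+|P'|,\qquad h=\frac{\overline{P'}}{\Lambda^2+|P'|^2}.
\]
Then $e^S=h\,\partial e^S+\Lambda^2(\Lambda^2+|P'|^2)^{-1}e^S$. By \eqref{g1}, on $D_-$ we have $|h|\le C/W$ and $|\partial h|\le C/(dW)$. Integrate by parts once. There is no boundary term, because $\rho=0$ on $T$. We obtain
\[
\Big|\int_{D_-}\rho Fe^S\Big|\le C\|F\|_\infty\int_{D_-}J+C\|\nabla F\|_m\Big\|\frac\rho W\Big\|_{L^{m'}(D_-)},\qquad
J=\frac{\rho\Lambda^2}{W^2}+\frac\rho{dW}+\frac1{|\la|^3W}.
\]
We show that $\int J$ and $\|\rho/W\|_{m'}$ are $O(t^{-3/4})$. We use repeatedly that the integral of a nonnegative function of $d$ is at most six times the integral of the same function of $|\la|$.

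\emph{The region $1\le|\la|\le2$.} Put $\eps=1/\Lambda$, $s=d/\eps$ and $u=d_2/\eps\ge s$. By \eqref{g1} and \eqref{g3}, $W\ge\eps^{-1}(1+su^2)$ and $\rho\le2\eps u$. Hence
\[
J\le C\eps\Big(\frac u{(1+su^2)^2}+\frac u{s(1+su^2)}+\frac1{1+s^3}\Big)\le C\eps\min(s^{-3/2},s^{-3}).
\]
Here we used $u/(1+su^2)\le s^{-1/2}$ when $s\le1$, and $u\ge s$ when $s\ge1$. The integral of the right-hand side is $O(\eps^3)$. Also
\[
\rho/W\le2\eps^2u\,(su^2)^{-2/3}\le2\eps^2/s=2\eps^3/d,
\]
and $1/d$ is bounded in $L^{m'}$ on this region because $m'<2$.

\emph{The region $|\la|\ge2$.} Here $d\le2|\la|$. By \eqref{g2}, $\Lambda^2/W^2\le C(1+t^{3/4}d^2)^{-2}$, and the integral of this function is $O(t^{-3/4})$. Next,
\[
\frac1W\le\Lambda^{-1/3}|P'|^{-2/3}\le Ct^{-3/4}\min(d^{-2/3},d^{-4/3}).
\]
The minimum belongs to $L^{m'}$ because $3/2<m'<2$. The last two terms of $J$ are at most $C/(dW)$, and $\min(d^{-5/3},d^{-7/3})$ is integrable. This completes the proof.
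\end{proof}

\begin{proof}[Proof of Lemma \ref{lin2}]
Let $\ell=\min(d,\sigma)$ and $A=(\rho+\ell)\,\sigma|\la|^{-3}$. Take a Whitney partition of unity $\{\varphi_k\}$ on $\bar D_-\cap\{\ell>0\}$. It is subordinate to disks of bounded overlap, each centered in $\bar D_-$ with radius $\ell/100$ evaluated at the center, and $|\nabla^j\varphi_k|\le C\ell^{-j}$. On each disk $\ell$, $A$ and, by \eqref{g1}, $|P'|$ are comparable to constants. Moreover,
\[
|\nabla^j(\rho f\varphi_k)|\le CA\ell^{-j},\qquad|\partial^j(1/P')|\le C\ell^{-j}/|P'|,\qquad j\le2.
\]
The integral of $\rho f\varphi_ke^S$ is trivially $O(A\ell^2)$. It is also $O(A|P'|^{-2})$. To see this, integrate by parts twice using $e^S=\partial e^S/P'$. The first step has no boundary term. The second has a boundary term of size $O(A\ell^{-1}|P'|^{-2})$ on an arc of length $O(\ell)$, and an area term $O(A|P'|^{-2})$. Summing over $k$, we get
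\[
\Big|\int_{D_-}\rho fe^S\Big|\le C\int_{D_-}\frac A{(1+\ell|P'|)^2}.
\]
We split the last integral into three parts.

If $|\la|\ge2$, then $\ell=\min(d,1)$. By \eqref{g2} the integrand is at most $C|\la|^{-3}(1+t\ell^2)^{-2}$, whose integral is $O(1/t)$.

If $|\la|\le2$ and $\sigma\le d$, then $\rho\le2\sigma$. By \eqref{g1} the integrand is at most $C\sigma^2(1+t\sigma^4)^{-2}$, whose integral is again $O(1/t)$.

If $|\la|\le2$ and $d\le\sigma$, then by \eqref{g1} and \eqref{g3} the integrand is at most $Cd_2d_3(1+td^2d_2d_3)^{-2}$. Consider the set where a given zero $\la_*$ of $P'$ is the nearest one, and put $c_j=d_j(\la_*)$. The functions $d_j$ are $1$-Lipschitz and $d_j\ge d$, so on this set $d_j\le d+c_j\le3d_j$. Let $\phi(s)=(s+c_2)(s+c_3)$. In polar coordinates about $\la_*$, the integral is at most
\[
C\int_0^\infty\frac{s\,\phi(s)\,ds}{(1+ts^2\phi(s))^2}\le C\int_0^\infty\frac{(s^2\phi(s))'\,ds}{(1+ts^2\phi(s))^2}=\frac Ct.\qedhere
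\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{small}]
In both cases
\begin{equation}\label{pn}
|P'|\ge c\,t\,d^{\,n-1}/|\la|,\qquad\la\ne0.
\end{equation}
For $n=4$ this is \eqref{g1}. For $n=3$ it suffices to note that $d_3\ge c(\mathcal K)>0$. Indeed, if $d_3$ is small at some point, the three numbers $\la_j^2$ are close to each other. Their product is $1$, so they are close to a cube root of unity, and $z/t$ is close to a cusp.

Let $f$ be one of $r$, $\bar r$, $r/\la$, $\bar r/\la$. It is smooth up to $T$ from each side, and decreases rapidly with its derivatives at $0$ and $\infty$. Put
\[
\theta=\min\big(1,(d/\eps-1)_+\big),\qquad G=\mp\frac{\theta f}{\overline{P'}}\,(e^{\pm S}-1).
\]
Although $f$ may jump across $T$, the function $G$ is Lipschitz, because $S=0$ on $T$. Since $\bar\partial e^{\pm S}=\mp\overline{P'}e^{\pm S}$, we have
\begin{equation}\label{dec}
fe^{\pm S}=\bar\partial G+R,\qquad R=(1-\theta)fe^{\pm S}\pm(e^{\pm S}-1)\,\bar\partial\big(\theta f/\overline{P'}\big),
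\end{equation}
where the last derivative is taken off $T$. By \eqref{g1} and \eqref{pn},
\begin{equation}\label{GR}
|G|\le\frac{C\eps}{(1+|\la|)^3(1+d/\eps)^{n-1}},\qquad|R|\le\frac C{(1+|\la|)^3(1+d/\eps)^n}.
\end{equation}

For $F\in X$, \eqref{dec} gives
\[
\Ca(fe^{\pm S}F)=GF-\Ca(G\bar\partial F)+\Ca(RF).
\]
By \eqref{GR}, $\|G\|_\infty\le C\eps$, $\|G\bar\partial F\|_Z\le C\eps\|\nabla F\|_m$ and $\big\||R|*|\la|^{-1}\big\|_\infty\le C\eps$. This proves the first assertion.

For the second, the definition of $\alpha$ gives
\[
Q=\frac1\pi\iint q(\zeta)\bar q(\eta)\frac{\alpha(\zeta)-\alpha(\eta)}{\bar\zeta-\bar\eta}
=-\frac1{2\pi}\Big|\int q\Big|^2-\frac1{2\pi}\iint\frac{q(\zeta)}\zeta\,\frac{\bar q(\eta)}\eta\,k(\zeta-\eta),
\]
where $k(\zeta)=\zeta/\bar\zeta$. Since $n\ge3$, \eqref{GR} implies
\[
\|R\|_1+\|G\|_2\le C\eps^2,\qquad\|R\|_{4/3}\le C\eps^{3/2},\qquad\|G\|_{4/3}\le C\eps^{5/2}.
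\]
By \eqref{dec} with $f=r$, we have $\int q=\int R=O(\eps^2)$. In the double integral write $q/\la=\bar\partial G_1+R_1$ and $\bar q/\la=\bar\partial G_2+R_2$, and move the derivatives onto $k$. Now $|k|=1$. Also $|\bar\partial k|=1/|\zeta|$, so convolution with $\bar\partial k$ maps $L^{4/3}$ to $L^4$. Finally, $\bar\partial^2k$ is a Calder\'on--Zygmund kernel, so convolution with it is bounded on $L^2$. The double integral is therefore at most
\[
C\big(\|R_1\|_1\|R_2\|_1+\|G_1\|_{4/3}\|R_2\|_{4/3}+\|R_1\|_{4/3}\|G_2\|_{4/3}+\|G_1\|_2\|G_2\|_2\big)\le C\eps^4.\qedhere
\]
\end{proof}

\begin{thebibliography}{NRT}
\small

\bibitem[CCR]{CCR} A. Chapouto, S. Correia, J. P. Ramos, Local well-posedness for the Novikov--Veselov equation at subcritical regularity, arXiv:2611.18046.

\bibitem[DS]{DS} N. Dunford, J. T. Schwartz, \emph{Linear Operators, Part II}, Interscience, 1963.

\bibitem[G]{G} P. G. Grinevich, Scattering transformation at fixed non-zero energy for the two-dimensional Schr\"odinger operator with potential decaying at infinity, Russian Math. Surveys 55 (2000), 1015--1083.

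\bibitem[GN]{GN} P. G. Grinevich, S. P. Novikov, Two-dimensional ``inverse scattering problem'' for negative energies and generalized-analytic functions. I. Energies below the ground state, Funct. Anal. Appl. 22 (1988), 19--27.

\bibitem[HN]{HN} G. M. Henkin, R. G. Novikov, The $\bar\partial$-equation in the multidimensional inverse scattering problem, Russian Math. Surveys 42:3 (1987), 109--180.

\bibitem[K]{K} A. V. Kazeykina, A large time asymptotics for the solution of the Cauchy problem for the Novikov--Veselov equation at negative energy with non-singular scattering data, Inverse Problems 28 (2012), 055017; arXiv:1107.1150.

\bibitem[KM]{KM} A. Kazeykina, C. Mu\~noz, Dispersive estimates for rational symbols and local well-posedness of the nonzero energy NV equation, J. Funct. Anal. 270 (2016); arXiv:1502.00968.

\bibitem[KN1]{KN1} A. V. Kazeykina, R. G. Novikov, A large time asymptotics for transparent potentials for the Novikov--Veselov equation at positive energy, arXiv:1010.2897.

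\bibitem[KN2]{KN2} A. V. Kazeykina, R. G. Novikov, Absence of exponentially localized solitons for the Novikov--Veselov equation at negative energy, arXiv:1102.0692.

\bibitem[M]{M} S. V. Manakov, The inverse scattering method and two-dimensional evolution equations, Uspekhi Mat. Nauk 31:5 (1976), 245--246.

\bibitem[Mu]{Mu} M. Music, The nonlinear Fourier transform for two-dimensional subcritical potentials, Inverse Probl. Imaging 8 (2014), 1151--1167.

\bibitem[MP]{MP} M. Music, P. Perry, Global solutions for the zero-energy Novikov--Veselov equation by inverse scattering, Nonlinearity 31 (2018), 3413; arXiv:1502.02632.

\bibitem[Na]{Na} A. Nachman, Global uniqueness for a two-dimensional inverse boundary value problem, Ann. of Math. 143 (1996), 71--96.

\bibitem[NPT]{NPT} A. Nachman, P. Perry, D. Tataru, Large data global well-posedness for the modified Novikov--Veselov system, arXiv:2511.21564.

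\bibitem[NRT]{NRT} A. Nachman, I. Regev, D. Tataru, A nonlinear Plancherel theorem with applications to global well-posedness for the defocusing Davey--Stewartson equation and to the inverse boundary value problem of Calder\'on, Invent. Math. 220 (2020), 395--451.

\bibitem[N]{N} R. G. Novikov, The inverse scattering problem on a fixed energy level for the two-dimensional Schr\"odinger operator, J. Funct. Anal. 103 (1992), 409--463.

\bibitem[NV]{NV} S. P. Novikov, A. P. Veselov, Finite-zone, two-dimensional, potential Schr\"odinger operators. Explicit formulas and evolution equations, Soviet Math. Dokl. 30 (1984), 588--591.

\bibitem[P]{P} P. Perry, Global well-posedness and long-time asymptotics for the defocussing Davey--Stewartson II equation in $H^{1,1}(\C)$, J. Spectr. Theory 6 (2016); arXiv:1110.5589.

\bibitem[TTS]{TTS} J. P. Tamminen, T. Tarvainen, S. Siltanen, The D-bar method for diffuse optical tomography: a computational study, arXiv:1601.04636.

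\bibitem[V]{V} I. N. Vekua, \emph{Generalized Analytic Functions}, Pergamon Press, 1962.

\end{thebibliography}

\end{document}
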